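\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title{Speed $2m/(k+1)$ Eliminates Migration on $k$ Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that preemptive jobs with time windows can be scheduled with migration on $m$ unit-speed machines. How fast must $k$ machines be to schedule them without migration? Megow and Zondervan (2026) showed that unit speed suffices for $k=2m-1$ and that speed $2$ suffices for $k=m$. In the latter case, the known lower bound is $2m/(m+1)$. We determine the entire trade-off between additional machines and additional speed: for every $k\ge m-1$, the optimal speed is $\max\{1,2m/(k+1)\}$, and a schedule can be computed in strongly polynomial time. For smaller $k$, we determine the optimal speed up to an additive constant.

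The proof works with a fractional number of machines. We shrink the time windows and order the jobs by the strong components of an exchange digraph. We then insert one component at a time, after relabeling the machines by means of minimal interval covers.
\end{abstract}

\section{Introduction}

Migration allows a preempted job to continue on another machine. A system that forbids it must compensate with more machines or with faster machines. We ask how one of these resources can be exchanged for the other.

We consider the offline problem on identical machines. Every job needs a given amount of processing between its release date and its deadline. It may be preempted, but it uses at most one machine at any time. Let $s(m,k)$ be the least speed $s$ such that every instance that is feasible with migration on $m$ unit-speed machines is feasible without migration on $k$ machines of speed~$s$.

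Kalyanasundaram and Pruhs~\cite{KP} proved that $s(m,6m-5)=1$. Recently, Megow and Zondervan~\cite{MZ} improved this to $s(m,2m-1)=1$, where the number of machines is best possible~\cite{KDA}. They deduced that $s(m,m)\le2$, while Chan, Lam, and To~\cite{CLT} had shown that $s(m,m)\ge 2m/(m+1)$.

In this paper, we show that this lower bound is the exact value, and we determine $s(m,k)$ for all numbers of machines between $m$ and $2m-1$.

\subsection{Our Results and Techniques}

Our main result is the following sharp trade-off.

\begin{theorem}\label{thm:main}
For all $m,k\ge1$, every instance that is feasible with migration on $m$ unit-speed machines has a non-migratory schedule on $k$ machines of speed
\[
\max\Bigl\{1,\frac{2m}{k+1}\Bigr\},
\]
and such a schedule can be computed in strongly polynomial time. For $k\ge m-1$, no smaller speed suffices.
\end{theorem}

The lower bound comes from the usual examples. A job that fills its window requires speed $1$. Moreover, for $k\ge m-1$, take $k+1$ jobs of size $m/(k+1)\le1$ with window $[0,1)$. They fit on $m$ machines by McNaughton's rule~\cite{McN}. Without migration, two of them share one of the $k$ machines.

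The case $k=2m-1$ is the main theorem of~\cite{MZ}. The other odd values of $k$ can also be derived from that theorem, although this is not noted there: for $k<2m-1$, first simulate the $m$ machines by $(k+1)/2$ machines of speed $2m/(k+1)$. For even $k$, this argument leaves a machine unused and gives only $2m/k$. In particular, it does not improve on speed $2$ for $k=m$ even, where the optimal values are $4/3$, $8/5$, $12/7,\dots$. What is missing is a statement about a half-integral number of machines, and we prove it for both parities at once. A \emph{fluid schedule of capacity $M$} processes every job at rate at most $1$, and all jobs together at rate at most $M$.

\begin{theorem}\label{thm:fluid}
Let $k\ge1$ be an integer. Every instance with a fluid schedule of capacity $(k+1)/2$ has a non-migratory schedule on $k$ unit-speed machines. It can be computed in strongly polynomial time.
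\end{theorem}

The upper bound of Theorem~\ref{thm:main} follows. Indeed, dividing all processing times by $s=\max\{1,2m/(k+1)\}$ turns the migratory schedule into a fluid schedule of capacity $m/s\le(k+1)/2$.

The proofs in~\cite{KP,MZ} fix one schedule and color its conflict graph. For even $k$, a fluid schedule may keep $k/2+1$ jobs running at once, for which the coloring bound of~\cite{MZ} is $k+1$. We therefore also change the times at which jobs are processed. We take two ideas from~\cite{MZ}: shrinking the windows until the instance is \emph{window-minimal}, and exchanging machines between two times at which few jobs are present. We do not use their coloring theorem or canonical schedules, so we also obtain a new proof of their bound.

Our first ingredient is an order of insertion (Section~\ref{sec:digraph}). In a window-minimal instance, we consider the digraph that records which job can pass processing capacity to which other job. When its strong components are inserted in topological order, a new job needs only times at which few earlier windows are open. Its release date and deadline are also such times, and they cut the problem into independent segments.

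Our second ingredient is a relabeling of the machines within a segment (Section~\ref{sec:relabel}). It concentrates the earlier jobs on the first machines, so that the last machines have enough free time for the new jobs. For even $k$, this can fail for the smallest new job. We show that in this case the other machines have so much free time that a different assignment succeeds (Section~\ref{sec:insert}).

\paragraph{Consequences and extensions}
Theorem~\ref{thm:fluid} also applies when the migratory schedule uses machines of different speeds (Section~\ref{sec:speed}). Theorem~\ref{thm:main} gives the exact loss in weighted throughput for every speed $1\le s<2$ (Section~\ref{sec:throughput}). Finally, we prove $m/k\le s(m,k)\le m/k+8$ for all $m$ and $k$ (Section~\ref{sec:fewer}). The exact value of $s(m,k)$ for $2\le k\le m-2$ remains open.

\subsection{Further Related Work}

L\'opez, D\'iaz, and Garc\'ia~\cite{LDG} give tight utilization bounds for partitioning periodic tasks whose deadlines equal their periods. Their bound $(k+1)/2$ corresponds to the case of Theorem~\ref{thm:fluid} in which all jobs have the same window. For arbitrary windows, a condition of Baruah and Fisher~\cite{BF} implies $s(m,m)\le4-1/m$, as explained in~\cite{MZ}.

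Im and Moseley~\cite{IM} eliminate migration on related machines with speed $1+\eps$ and $O(1/\eps)$ copies of each machine. Devanur and Kulkarni~\cite{DK} use speed $16$ on unrelated machines. Karakostas and Kolliopoulos~\cite{KK} bound the benefit of migration for throughput on unrelated machines and under restricted assignment.

Online, speed $3+2\sqrt2$ suffices on $m$ machines~\cite{CLT}. At unit speed, no number of machines that depends only on $m$ suffices for a deterministic online algorithm~\cite{CMS}.

\section{Preliminaries and Relabeling Tools}

An instance is a set $J$ of $n$ jobs, where job $j$ has processing time $p_j>0$ and window $[r_j,d_j)$. The data are real, except in statements about running times, where they are rational. We write $z^+=\max\{z,0\}$. Until Section~\ref{sec:consequences}, machines have unit speed and we fix
\[
M=\frac{k+1}{2}\qquad\text{and}\qquad h=\lceil M\rceil .
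\]
Thus $k=2h-1$ if $k$ is odd. If $k$ is even, then $k=2h-2$ and $M=h-1/2$.

\subsection{Fluid Schedules and Window-Minimal Instances}

A fluid schedule of capacity $M$ consists of piecewise constant \emph{rates} $x_j\colon\mathbb R\to[0,1]$ such that $x_j$ vanishes outside $[r_j,d_j)$, $\int x_j=p_j$, and $\sum_jx_j(t)\le M$ for all $t$. The release dates and deadlines divide the time horizon into \emph{cells}. By averaging, an instance with a fluid schedule has one that is constant on every cell.

A job is \emph{alive} in a cell if its window contains the cell. Job $j$ \emph{crosses} a time $t$ if $r_j<t<d_j$. Hence a job is alive in a cell exactly if it crosses the midpoint of the cell. The next definition is that of~\cite{MZ}, with a fractional capacity.

\begin{definition}
An instance is \emph{window-minimal} if it has a fluid schedule of capacity $M$, but has none after any one window is replaced by a proper subinterval.
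\end{definition}

In Section~\ref{sec:construct}, we show that the windows of every instance with such a fluid schedule can be shrunk so that it becomes window-minimal.

\subsection{Relabeling Machines}\label{sec:relabel}

A non-migratory schedule \emph{on an interval $I$} assigns a machine to every job whose window meets $I$, even if the job is not processed in $I$. Such schedules can be concatenated under a simple condition.

\begin{lemma}\label{lem:glue}
Consider non-migratory schedules on $k$ machines on consecutive intervals. Suppose that, at every common endpoint $t$, two jobs crossing $t$ share a machine to the left of $t$ if and only if they share one to the right of $t$. Then the machines can be permuted within each interval so that the concatenation is non-migratory.
\end{lemma}
\begin{proof}
Proceed from left to right. At $t$, the crossing jobs define a bijection between their machines on the right and their machines on the left. Extend it to a permutation and apply it to the interval on the right.
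\end{proof}

The next lemma uses permutations to keep the last machines free. We call a machine \emph{occupied} at time $t$ if it is assigned a job that crosses $t$.

\begin{lemma}[Relabeling lemma]\label{lem:relabel}
Let $\cS$ be a non-migratory schedule on $k$ machines. Let $t_0<\dots<t_{\ell+1}$ be times with weights $w_v\ge0$, where $t_v$ is crossed by $f_v\le h-1$ jobs. By permuting the machines within each interval $[t_v,t_{v+1})$, we can obtain a non-migratory schedule on $[t_0,t_{\ell+1})$ with the following properties.
\begin{enumerate}
\item[(i)] Two jobs crossing $t_v$ share a machine if and only if they share one in $\cS$.
\item[(ii)] No machine with index larger than $2f_v$ is occupied at $t_v$.
\item[(iii)] Let $L_u$ be the total weight of the times $t_v$ at which machine $u$ is occupied. For $1\le z\le k$, the last $z$ machines satisfy
\[
\sum_{u=k-z+1}^{k}L_u\le\sum_vw_v\Bigl(f_v-\frac{k-z}{2}\Bigr)^+ .
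\]
\end{enumerate}
\end{lemma}
\begin{proof}
A \emph{run} consists of a machine of $\cS$ and a maximal interval of indices $v$ for which this machine is occupied at $t_v$. Let $g_v\le f_v$ be the number of runs containing $v$. Two runs \emph{touch} if they contain a common index or two consecutive indices.

Suppose that we give each run a new machine so that touching runs receive different machines. The runs containing $v$ or $v+1$ pairwise touch, and they come from different old machines. So they define an injective map from old to new machines, which we extend to a permutation and apply on $[t_v,t_{v+1})$. A job whose window meets two consecutive intervals crosses their common endpoint, and both permutations send it to the new machine of its run. Hence the result is non-migratory and satisfies~(i). The machines occupied at $t_v$ are now the new machines of the runs containing $v$.

We assign the runs in rounds $e=1,\dots,h-1$, using machines $2e-1$ and $2e$ in round $e$. Note that $2h-2\le k$. We maintain that, after round $e$, every index $v$ lies in at least $\min\{e,g_v\}$ assigned runs. At the start of round $e$, call $v$ \emph{deficient} if $g_v\ge e$ and $v$ lies in only $e-1$ assigned runs. Choose an inclusion-minimal family of unassigned runs that covers all deficient indices.

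As in any minimal cover, each chosen run contains an index that lies in no other chosen run. Order the runs by these private indices. Two runs that are not consecutive in this order lie on opposite sides of the private index of an intermediate run, so they do not touch. We may therefore assign the chosen runs alternately to the two machines. Of the two ways to alternate, we take one in which machine $2e-1$ covers at least half of the total weight of the deficient indices.

All runs containing $v$ are assigned after round $g_v\le f_v$. This proves~(ii) and shows that every run is assigned.

For~(iii), first let $k-z=2e$. After round $e$, at most $(g_v-e)^+$ runs containing $v$ are unassigned, which gives the bound. Now let $k-z=2e-1$. At the start of round $e$, the number of unassigned runs containing $v$ is $0$ if $g_v<e$, it is $g_v-e+1$ if $v$ is deficient, and it is at most $g_v-e$ otherwise. By the choice of machine $2e-1$,
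\[
\sum_{u\ge2e}L_u\le\sum_{v:\,g_v\ge e}w_v(g_v-e)+\frac12\sum_{v\text{ deficient}}w_v
\le\sum_vw_v\Bigl(f_v-e+\frac12\Bigr)^+ .\qedhere
\]
\end{proof}

\section{Constructing the Non-Migratory Schedule}\label{sec:main}

We now prove that every window-minimal instance has a non-migratory schedule on $k$ machines. Throughout this section, we fix such an instance and a fluid schedule $x$ of capacity $M$ that is constant on every cell.

\subsection{The Exchange Digraph}\label{sec:digraph}

The \emph{exchange digraph} has vertex set $J$. It has an arc from $j$ to $i\ne j$ if there is a cell in which both jobs are alive, $x_j>0$, and $x_i<1$. We call such a cell a \emph{witness} of the arc. Order the strong components so that no arc leads from a later component to an earlier one.

Fix a component $C$, and let $J'$ be the union of the earlier components. Part~(b) of the following lemma extends the delay swaps of~\cite{MZ} to exchanges along directed paths.

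\begin{lemma}\label{lem:structure}
Let $j\in C$.
\begin{enumerate}
\item[(a)] In every cell in which $x_j>0$, all alive jobs of $J'$ have rate $1$.
\item[(b)] At most $h$ jobs of $J'\cup C$, including $j$, are alive in the first cell of the window of $j$. The same holds for its last cell.
\end{enumerate}
\end{lemma}
\begin{proof}
A violation of~(a) would give an arc from $C$ to an earlier component.

For~(b), consider the first cell; the last cell is symmetric. Let $\xi_i$ denote the rate of job $i$ in this cell. Window-minimality gives $\xi_j>0$. Suppose that the set $O$ of the other alive jobs of $J'\cup C$ has size at least $h$. Then
\[
\sum_{i\in O}(1-\xi_i)\ge h-(M-\xi_j)\ge\xi_j .
\]
So we can choose numbers $0\le\delta_i\le1-\xi_i$ for $i\in O$ with sum $\xi_j$. If $\delta_i>0$, then $i\in C$ by~(a), and there is a directed path from $i$ to $j$.

For small $\eps>0$, set the rate of $j$ to zero on $[r_j,r_j+\eps)$, and raise the rate of each $i\in O$ by $\delta_i$ there. Job $i$ now has a surplus of $\eps\delta_i$, which we return to $j$ along its path. For each arc of the path, we move $\eps\delta_i$ units of processing from its tail to its head, uniformly over the second half of a witness cell. These moves decrease only positive rates and increase only rates below $1$. Hence all rates stay in $[0,1]$ if $\eps$ is small enough.

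The total rate at every time and the total processing of every job are unchanged. But $j$ is now processed within $[r_j+\eps,d_j)$, which contradicts window-minimality.
\end{proof}

\subsection{Cuts and Segments}

Assume that $J'$ has a non-migratory schedule $\cS$ on $k$ machines. This schedule need not be related to $x$. Our goal is to add the jobs of $C$.

A \emph{cut} is an endpoint of a cell that is crossed by at most $h-1$ jobs of $J'\cup C$. The two ends of the horizon are cuts. By Lemma~\ref{lem:structure}(b), so are all release dates and deadlines of jobs in $C$. A \emph{segment} is the interval between two consecutive cuts. Thus the window of a job in $C$ either contains a given segment or is disjoint from it.

Fix a segment $[\tau,\tau')$. Let $A$ be the set of jobs in $C$ whose windows contain it, and suppose that $a=|A|\ge1$. Let $y_j$ be the amount of processing that $j\in A$ receives in the segment under $x$. We number these jobs $1,\dots,a$ so that $y_1\ge\dots\ge y_a$.

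A cell of the segment is \emph{active} if some job of $A$ has positive rate in it. Let $t_1<\dots<t_\ell$ be the midpoints of the active cells, let $w_1,\dots,w_\ell$ be their lengths, and let $W=\sum_vw_v$. Put $t_0=\tau$ and $t_{\ell+1}=\tau'$, with $w_0=w_{\ell+1}=0$. Let $f_v$ be the number of jobs of $J'$ crossing $t_v$, and let $c_v=M-f_v$.

By Lemma~\ref{lem:structure}(a), the total rate of $A$ in the $v$th active cell is at most $c_v$. This rate is positive, so $f_v\le h-1$. The same bound holds at the two cuts by definition. Moreover, any $i$ jobs of $A$ have total rate at most $\min\{i,c_v\}$ in the $v$th active cell, which gives
\begin{equation}\label{eq:demand}
y_1+\dots+y_i\le iW-\sum_vw_v(i-c_v)^+\qquad(1\le i\le a).
\end{equation}

We call the cut $\tau$ \emph{critical} if $f_0+a=h$, and the cut $\tau'$ \emph{critical} if $f_{\ell+1}+a=h$.

\begin{lemma}\label{lem:critical}
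We have $f_0+a\le h$. If $\tau$ is critical, then some job of $A$ has release date $\tau$, and $f_v+a\ge h$ for $1\le v\le\ell$. The symmetric statements hold for $\tau'$.
\end{lemma}
\begin{proof}
If no job of $A$ is released at $\tau$, then all of them cross the cut $\tau$, so $f_0+a\le h-1$. Otherwise, Lemma~\ref{lem:structure}(b) gives $f_0+a\le h$.

Suppose that $f_v+a\le h-1$ for an active cell. Then at most $h-1$ jobs of $J'\cup C$ are alive in it, so both of its endpoints are cuts. The cell is thus the whole segment. Hence $f_0\le f_v$, and $\tau$ is not critical.
\end{proof}

\subsection{Insertion}\label{sec:insert}

We apply Lemma~\ref{lem:relabel} to $\cS$ with the times $t_v$ and weights $w_v$ above. From now on, ``occupied'' refers to the jobs of $J'$ in the relabeled schedule. A machine that is unoccupied at the midpoint of a cell is idle throughout that cell. So machine $u$ has at least $W-L_u$ idle time in the segment.

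\begin{lemma}[Insertion lemma]\label{lem:insert}
The jobs of $A$ can be assigned to machines such that
\begin{enumerate}
\item[(1)] the amounts $y_j$ assigned to any machine $u$ sum to at most $W-L_u$, and
\item[(2)] for $t\in\{\tau,\tau'\}$, a job of $A$ that crosses $t$ shares its machine with no other job of $J'\cup A$ that crosses $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call machine $u$ \emph{safe} if $u>2(h-a)$. By Lemmas~\ref{lem:relabel}(ii) and~\ref{lem:critical}, safe machines are unoccupied at both cuts. There are $2a-1$ safe machines if $k$ is odd, and $2a-2$ if $k$ is even.

Let $i\le a$ with $2i-1\le k$. Since $f_v-(k-2i+1)/2=i-c_v$, Lemma~\ref{lem:relabel}(iii) and~\eqref{eq:demand} give
\begin{equation}\label{eq:supply}
\sum_{u=k-2i+2}^{k}L_u\le iW-(y_1+\dots+y_i).
\end{equation}
The right-hand side is at most $i(W-y_i)$. Hence at most $i-1$ of the last $2i-1$ machines have $L_u>W-y_i$, and at least $i$ of them have $W-L_u\ge y_i$. We can therefore place the jobs $i=1,2,\dots$ in turn on distinct machines, with job $i$ on one of the last $2i-1$ machines.

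If $k$ is odd, this puts all $a$ jobs on distinct safe machines, and we are done.

Let $k$ be even. The same procedure puts the jobs $1,\dots,a-1$ on a set $U$ of $a-1$ safe machines. If job $a$ fits on one of the other $a-1$ safe machines, we are done again. So assume that
\begin{equation}\label{eq:fail}
L_u>W-y_a\qquad\text{for each of the $a-1$ safe machines }u\notin U .
\end{equation}
We discard the assignment but keep the set $U$. Put
\[
Y=y_1+\dots+y_a\qquad\text{and}\qquad Z=Y-(a-1)y_a\ge y_1 .
\]

\emph{Case 1: $a\ge2$ and both cuts are critical.}
By Lemma~\ref{lem:critical}, we have $c_v\le a-1/2$ for every active cell. Lemma~\ref{lem:relabel}(iii) with $z=2a-2$, followed by~\eqref{eq:demand} with $i=a$, yields
\[
\sum_{u\text{ safe}}L_u\le\sum_vw_v\Bigl(a-\frac12-c_v\Bigr)\le aW-Y-\frac W2 .
\]
Subtracting the inequalities~\eqref{eq:fail} gives $\sum_{u\in U}L_u\le W/2-Z$. In particular, $Z\le W/2$, and every $u\in U$ satisfies
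\[
W-L_u\ge W/2+Z\ge2Z\ge2y_1 .
\]
Thus any two jobs of $A$ fit together on any machine of $U$.

By Lemma~\ref{lem:critical}, we can choose two distinct jobs of $A$ among which there is a job with release date $\tau$ and a job, possibly the same one, with deadline $\tau'$. We put this pair on one machine of $U$, and the other $a-2$ jobs on the other $a-2$ machines of $U$, one on each. At most one job of the pair crosses $\tau$, and at most one crosses $\tau'$. Hence~(2) holds.

\emph{Case 2: $a=1$ or some cut is not critical.}
Then $a\le h-1$; for $a=1$, this holds because $k$ is even and so $h\ge2$. Let $u^*=2(h-a)$. The last $2a-1$ machines are $u^*$ and the safe machines. Subtracting the inequalities~\eqref{eq:fail} from~\eqref{eq:supply} with $i=a$ gives
\[
\sum_{u\in U\cup\{u^*\}}L_u\le aW-Y-(a-1)(W-y_a)=W-Z .
\]
Thus every job of $A$ fits on each of the $a$ machines in $U\cup\{u^*\}$.

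By Lemma~\ref{lem:critical}, some job $j^*\in A$ crosses neither cut at which criticality holds: either at most one of the two cuts is critical, or $a=1$ and the only job has window $[\tau,\tau')$. We put $j^*$ on $u^*$, and the other jobs on distinct machines of $U$. A cut that is not critical is crossed by at most $h-a-1$ jobs of $J'$, so $u^*$ is unoccupied there by Lemma~\ref{lem:relabel}(ii). Hence~(2) holds.
\end{proof}

It remains to join the segments.

\begin{theorem}\label{thm:minimal}
Every window-minimal instance has a non-migratory schedule on $k$ machines.
\end{theorem}
\begin{proof}
We add the strong components in order, starting from the empty schedule. Let $\cS$ be a non-migratory schedule of $J'$, and let $C$ be the next component.

In a segment with $A=\emptyset$, we keep $\cS$. In every other segment, we relabel $\cS$ and assign the jobs of $A$ by Lemma~\ref{lem:insert}. By~(1), each $j\in A$ can be processed for $y_j$ units in the idle time of its machine, and this time lies within its window. Over all segments, every job of $J'\cup C$ is completed.

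Consider a cut $t$. On both sides of $t$, two crossing jobs of $J'$ share a machine exactly if they do in $\cS$, by Lemma~\ref{lem:relabel}(i). On both sides, a crossing job of $C$ shares its machine with no other crossing job, by~(2). So Lemma~\ref{lem:glue} yields a non-migratory schedule of $J'\cup C$.
\end{proof}

\section{Constructing Window-Minimal Instances}\label{sec:construct}

As in~\cite{MZ}, we optimize the endpoints of the windows one after another. Because the capacity may be fractional, we use linear programs in place of their flow computations. We rely on the theorem of Tardos~\cite{Tar}: a rational linear program can be solved with a number of arithmetic operations that is polynomial in the encoding length of its constraint matrix, on numbers whose length is polynomial in the input length.

We may assume $k<n$, since otherwise every job receives its own machine.

\begin{lemma}\label{lem:shrink}
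If an instance has a fluid schedule of capacity $M$, then its windows can be shrunk so that it becomes window-minimal. This takes strongly polynomial time.
\end{lemma}
\begin{proof}
For each job $j$ in turn, we maximize $r_j$ and then minimize $d_j$, subject to the existence of a fluid schedule.

To maximize $r_j$, consider each current cell $[b,b')$ in the window of $j$, and split it at a variable point $\rho\in[b,b']$. For every job $i$ and every resulting interval $I$, let $X_{iI}$ be the amount of $i$ processed in $I$. We maximize $\rho$ subject to
\[
\sum_IX_{iI}=p_i,\qquad 0\le X_{iI}\le|I|,\qquad\sum_iX_{iI}\le M|I| ,
\]
where $X_{iI}=0$ for intervals outside the window of $i$, and $X_{jI}=0$ for intervals before $\rho$. The lengths $|I|$ are affine in $\rho$, so this is a linear program with a compact feasible region. The program for the first cell is feasible. The largest optimal value over all cells is the latest possible release date. Deadlines are treated symmetrically.

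If a final window could be shrunk, then one of its endpoints could be moved inward. This move was also feasible when that endpoint was optimized, since all windows then contained the final ones. This contradicts the choice of the endpoint.

We solve $O(n^2)$ programs of dimension $O(n^2)$. After multiplying by $2$, their matrices have integer entries of absolute value at most $k+1\le n$, so Tardos's theorem applies. By Cramer's rule, each of the $2n$ updates multiplies a common denominator of the data by at most $2^{\mathrm{poly}(n)}$. All endpoints stay within the original horizon, so all numbers have polynomial length.
\end{proof}

Lemma~\ref{lem:shrink} and Theorem~\ref{thm:minimal} prove the existence statement of Theorem~\ref{thm:fluid}. For the algorithm, one more linear program yields $x$. There are at most $n$ components and $O(n)$ segments for each. Relabeling, insertion, and concatenation use only the windows, the rates, and the current assignment of jobs to machines, and they take polynomially many arithmetic operations. So it suffices to maintain the assignment.

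At the end, we run earliest-deadline-first on each machine. Here we use Horn's criterion~\cite{Horn}: on one machine of speed $s$, this rule meets all deadlines if and only if, for every interval $I$, the jobs with windows in $I$ have total processing time at most $s|I|$. This completes the proofs of Theorems~\ref{thm:fluid} and~\ref{thm:main}.

\section{Consequences and Extensions}\label{sec:consequences}

We first derive consequences for machines of different speeds and for throughput. We then turn to the case of fewer than $m-1$ machines.

\subsection{Speed Augmentation}\label{sec:speed}

Theorem~\ref{thm:fluid} depends on the original machines only through their largest speed and their total speed.

\begin{corollary}
Suppose that an instance is feasible with migration on machines of speeds $s_1\ge\dots\ge s_m$. Then it has a non-migratory schedule on $k$ machines of speed
\[
s=\max\Bigl\{s_1,\frac{2(s_1+\dots+s_m)}{k+1}\Bigr\}.
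\]
\end{corollary}
\begin{proof}
After dividing all processing times and speeds by $s$, the migratory schedule is a fluid schedule of capacity $(k+1)/2$.
\end{proof}

In particular, forbidding migration on $m$ identical machines increases the minimum speed that an instance requires by a factor of at most $2m/(m+1)$. This factor is attained for every $m$.

\subsection{Throughput Maximization}\label{sec:throughput}

Let the jobs have nonnegative weights. The \emph{throughput} is the maximum weight of a set of jobs that can be completed. For $s=1$, the following bound is due to~\cite{MZ}.

\begin{corollary}
Let $1\le s<2$ and $K=\lceil2m/s\rceil-1$. The non-migratory throughput on $k$ machines of speed $s$ is at least $\min\{1,k/K\}$ times the migratory throughput on $m$ unit-speed machines. This is tight for all $m$, $k$, and $s$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main}, an optimal migratory job set fits on $K$ machines of speed $s$ without migration. If $k<K$, keep the $k$ machines of largest weight.

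For tightness, take $K$ jobs of unit weight with window $[0,1)$ and size $\min\{1,m/K\}$. They are feasible with migration on $m$ machines. Their size exceeds $s/2$, so a machine of speed $s$ completes at most one of them.
\end{proof}

\subsection{Fewer Machines}\label{sec:fewer}

For an integer $q\ge0$, consider $qk+1$ jobs of size $\min\{1,m/(qk+1)\}$ with window $[0,1)$. They are feasible with migration on $m$ machines. Without migration, one of $k$ machines receives $q+1$ of them. These standard examples, which also underlie the bounds in~\cite{LDG}, show that
\begin{equation}\label{eq:lower}
s(m,k)\ge\max_{q\ge0}\,(q+1)\min\Bigl\{1,\frac{m}{qk+1}\Bigr\}\ge\frac mk .
\end{equation}
When $m/k$ is large, the speed in Theorem~\ref{thm:main} exceeds this by a factor of nearly $2k/(k+1)$. A different argument reduces the gap to an additive constant. It applies Jackson's rule~\cite{Jac} and list scheduling~\cite{Gra} separately to jobs of similar size.

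\begin{theorem}\label{thm:additive}
For all $m,k\ge1$, we have $s(m,k)\le m/k+8$.
\end{theorem}
\begin{proof}
Fix a migratory schedule on $m$ machines. We divide the jobs into classes by repeatedly taking the largest remaining processing time $P$ and grouping all remaining jobs with $p_j>P/2$. The values $P$ decrease by a factor of at least $2$ from one class to the next.

Fix a class, and let $X(t)$ be the total processing that it receives before time $t$. Give job $j$ the \emph{virtual} release date $X(r_j)$ and deadline $X(d_j)$. Every nonempty subset $B$ of the class satisfies
\begin{equation}\label{eq:virtual}
\sum_{j\in B}p_j\le\max_{j\in B}X(d_j)-\min_{j\in B}X(r_j).
\end{equation}
Schedule the class without preemption on one virtual machine. Whenever this machine is free, it starts a released job with earliest virtual deadline.

Every job $j$ finishes by $X(d_j)+P$. To see this, let $B$ be the maximal sequence of jobs that ends with $j$, is processed without a gap, and has virtual deadlines at most $X(d_j)$. Let it start at time $\beta$. Just before $\beta$, the machine is idle or runs a job with a later virtual deadline. In both cases, no job of $B$ is released before $\beta-P$. By~\eqref{eq:virtual}, the sequence ends by $\beta+X(d_j)-(\beta-P)=X(d_j)+P$.

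Now take the jobs of the class in their virtual order, and assign each to a real machine that has the least load from this class so far. These loads always differ by at most $P$. Therefore, if a stretch of consecutive jobs has total size $D$, then every machine receives at most $D/k+2(1-1/k)P$ of it.

Consider an interval $I=[t,t')$. The jobs of the class with windows in $I$ are processed virtually within $[X(t),X(t')+P]$. So they belong to a stretch with $D\le X(t')-X(t)+P$, and every machine receives at most
\[
\frac{X(t')-X(t)}{k}+2P
\]
of their total size. A class contains such a job only if $P<2|I|$, and the values $P$ of these classes sum to at most $4|I|$. The increments $X(t')-X(t)$ of all classes sum to at most $m|I|$. Hence, on every machine, the jobs with windows in $I$ have total size at most $(m/k+8)|I|$. Horn's criterion completes the proof.
\end{proof}

By Theorem~\ref{thm:main}, the first inequality in~\eqref{eq:lower} is an equality for $k\ge m-1$ and for $k=1$. We conjecture that it is always an equality, that is, that instances with a common window are always the worst case. We have not proved this for $2\le k\le m-2$. The smallest open case is $12/5\le s(4,2)\le8/3$.

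\end{document}
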